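\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A trace identity for nonsolvable base change]{A short proof of Getz's trace identity for nonsolvable base change}
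\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70}

\begin{abstract}
Getz showed that base change and descent for $\GL_n$ along a nonsolvable extension imply an identity between two limiting forms of the cuspidal spectrum. We give a short proof that needs fewer hypotheses and yields a power saving. Convergence comes from differentiating the test function, and the fibers of base change are counted by central characters. We also adjust the wording of the original statement at three points and show why this is necessary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an integer $n\geq 1$ and a Galois extension of number fields $E/F$ with group $G$. An automorphic representation $\pi_E$ of $\GL_n(\A_E)$ is a \textbf{base change} of an automorphic representation $\pi$ of $\GL_n(\A_F)$ if, at every place, its Langlands parameter is the restriction of that of $\pi$. For solvable $G$ base changes exist by the work of Langlands \cite{Langlands} and of Arthur and Clozel \cite{AC}.

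For nonsolvable $G$, Getz \cite{Getz} proposed comparing two limiting forms of the trace formula, one over $F$ and one over an intermediate field $F'$ with $E/F'$ solvable. His main theorem, \cite[Theorem 1.1]{Getz}, deduces the identity between these limits from the expected properties of base change. Our aim is a short proof of that theorem.

\subsection{The test functions}
Fix a field $E\geq F'\geq F$ and an element $\tau\in G$, and put $H:=\Gal(E/F')$. We identify the group $H^\wedge$ of abelian characters of $H$ with the group of Hecke characters of $F'$ that are trivial on norms from $E$. Let $S$ be a finite set of places of $F$ containing those that are infinite or ramify in $E$, and let $S_0$ be the set of places of $E$ over $S$.

Let $\Pi$ be an irreducible admissible representation of $\GL_n(\A_E)$, unramified outside $S_0$, with Satake classes $t(\Pi_w)$. Define a multiplicative function on the ideals $\mm\subset\OO_E$ prime to $S_0$ by
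$$
\lambda_\Pi(\mathfrak{p}_w^j):=\tr \mathrm{Sym}^j\big(t(\Pi_w)\otimes t(\Pi^\tau_w)^{-1}\big).
$$
Its Dirichlet series is $L^{S_0}(s,\Pi\times\Pi^{\tau\vee})$. The Satake isomorphism provides a spherical function $f(\mm)$ on $\GL_n(\A_E^{S_0})$ with eigenvalue $\lambda_\Pi(\mm)$ on every such $\Pi$. Fix a nonzero, nonnegative $\phi\in C_c^\infty(0,\infty)$ and set
$$
\Sigma(X):=\sum_{\mm}\phi(X/\N\mm)f(\mm).
$$
For $k\in\{F,F'\}$ let $b_{E/k}$ be the homomorphism of spherical Hecke algebras dual to unramified base change.

A function $h\in C_c^\infty(\GL_n(\A_k))$ is \textbf{unramified outside $S$} if it is bi-invariant under $\GL_n(\OO_{k_v})$ for all $v$ not over $S$. We write $h^1$ for its integral over the subgroup $A_k=\RR_{>0}$, embedded diagonally in the center at infinity.

Functions $h\in C_c^\infty(\GL_n(\A_{F'}))$ and $\Phi\in C_c^\infty(\GL_n(\A_F))$ will be called \textbf{transfers} of each other if
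\begin{equation}\label{transfer}
\tr(\pi_{F'}\otimes\chi)(h)=\tr\pi(\Phi)
\end{equation}
for all $\chi\in H^\wedge$ and all irreducible generic unitary $\pi$, where $\pi_{F'}$ is formed place by place. This holds whenever $h$ and $\Phi$ come from one function $f$ on $\GL_n(\A_E)$, in the sense that $\tr\pi'(h)=\tr\pi'_E(f)$ and $\tr\pi(\Phi)=\tr\pi_E(f)$ for all irreducible generic unitary $\pi'$ and $\pi$.

\subsection{The trace identity}
Let $\cA(k)$ be the set of isomorphism classes of cuspidal automorphic representations of $A_k\backslash\GL_n(\A_k)$. Let $\cP(k)\subset\cA(k)$ consist of the \textbf{$E$-primitive} ones. These are the representations that are not automorphically induced from $\GL_{n/[K:k]}(\A_K)$ for any field $E\geq K>k$. For $\Pi\in\cA(E)$ put
$$
r(\Pi):=\widetilde\phi(-1)\,\mathrm{Res}_{s=1}L^{S_0}(s,\Pi\times\Pi^{\tau\vee}),
\qquad \widetilde\phi(s):=\int_0^\infty\phi(x)x^{s-1}dx.
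$$

The case of functoriality assumed by Getz is \cite[Conjecture 5.10]{Getz}. He formulates it when $G$ is the universal perfect central extension of a nonabelian simple group and has no nontrivial irreducible representation of degree dividing $n$. We need the following part of its conclusion.

\begin{conj}[Getz]\label{conj}
\leavevmode
\begin{enumerate}
\item Each $\pi\in\cP(F)$ has a cuspidal base change $\pi_{F'}$, and $\pi\mapsto\pi_{F'}$ is injective on $\cP(F)$.
\item If $\pi'\in\cA(F')$ and $\pi'_E$ is cuspidal and $G$-invariant, then $\pi'_E\cong\pi_E$ for some $\pi\in\cP(F)$.
\end{enumerate}
\end{conj}

\begin{thm}\label{main}
Suppose that
\begin{itemize}
\item $G$ is perfect and is generated by $\tau$ and $H$,
\item $H$ is solvable of order prime to $n$, and
\item the two assertions of Conjecture \ref{conj} hold.
\end{itemize}
Let $h\in C_c^\infty(\GL_n(\A_{F'}))$ and $\Phi\in C_c^\infty(\GL_n(\A_F))$ be unramified outside $S$. Then the limits
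\begin{equation}\label{lim1}
\lim_{X\to\infty}|H^{\ab}|^{-1}\sum_{\pi'\in\cP(F')}X^{-1}\tr\pi'\big(h^1*b_{E/F'}(\Sigma(X))\big)
\end{equation}
and
\begin{equation}\label{lim2}
\lim_{X\to\infty}\sum_{\pi\in\cP(F)}X^{-1}\tr\pi\big(\Phi^1*b_{E/F}(\Sigma(X))\big)
\end{equation}
converge absolutely. More precisely, each sum is dominated termwise by a convergent series independent of $X\geq1$, and differs from its limit by $O(X^{-1/2})$. The limits are, respectively,
\begin{equation}\label{values}
\sum_{\pi\in\cP(F)}\frac{r(\pi_E)}{|H^{\ab}|}\sum_{\chi\in H^\wedge}\tr(\pi_{F'}\otimes\chi)(h)
\quad\text{and}\quad
\sum_{\pi\in\cP(F)}r(\pi_E)\tr\pi(\Phi).
\end{equation}
In particular, they are equal if $h$ and $\Phi$ are transfers of each other.
\end{thm}

\begin{rems}
(1) Besides the conditions on $G$ recalled above, Getz assumes that $H^2(H,\CC^\times)=0$ and that a conjecture on solvable base change holds \cite[Conjecture 5.11]{Getz}. Clozel and Rajan have since proved that conjecture \cite[Theorem 3]{CR}. We use neither these assumptions nor their theorem.

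(2) Read literally, \cite[Theorem 1.1]{Getz} is false already for $n=1$. We have stated it in the form that its proof in \cite[\S 6.2]{Getz} requires. This differs from the printed wording at three points, each justified in \S\ref{sec-comments}.
\begin{itemize}
\item The printed definition of transfer gives \eqref{transfer} only for $\chi=1$. The limits then still converge and are given by \eqref{values}, but they can differ.
\item The sum in \eqref{lim2} is described as running over all of $\cA(F)$, although it runs over $\cP(F)$ when the identity is restated in \cite[\S 6.3]{Getz}. The two sets agree unless $G$ has a proper subgroup of index dividing $n$. Without the restriction, the general statement is incompatible with functoriality.
\item The printed conjecture leaves implicit that the descent in Conjecture \ref{conj}(2) lies in $\cP(F)$.
\end{itemize}

(3) We do not treat the weak converse or the icosahedral variants in \cite{Getz}.
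\end{rems}

\subsection{Earlier work}
The difficulty in Theorem \ref{main} is to move the limit inside an infinite spectral sum. In \cite[\S 4]{Getz} this is done by proving that traces decay rapidly in the analytic conductor. That argument descends to $\RR^\times$, $\CC^\times$ and $\SL_2(\RR)$, writes discrete series characters in terms of orbital integrals, and runs an induction on the jump relations. A second case analysis bounds Casimir eigenvalues, after which the Weyl law is applied. A similar comparison of conductors with Casimir eigenvalues appears in \cite[\S 7]{GetzRS}. Getz and Herman \cite{GetzHerman} avoid limits for $n=2$ by using a different weight, which leads to a different identity. We know of no other proof of the theorem.

We replace the two case analyses and the Weyl law by Lemma \ref{lem-moments}, whose proof takes a few lines. The point is to measure a representation by its infinitesimal character, which is unchanged by base change and is controlled by the center of the enveloping algebra. The estimate for a single representation, Lemma \ref{lem-single}, needs neither Stirling's formula nor the bounds of Luo--Rudnick--Sarnak and M\"uller--Speh used in \cite{Getz}. Central characters take the place of the conjecture on solvable base change.

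The plan of taking residues and counting fibers is Getz's, and each of our tools is classical. Moving central differential operators onto a test function goes back to Harish-Chandra. Lemma \ref{lem-single} is a crude convexity bound in the manner of Rademacher \cite{Rad}, and sharper bounds are known (see \cite{Brumley} and \cite[\S 3]{HarcosThorner}). Singling out a descent by its central character is a device from \cite[\S 3]{Langlands}, parallel to the use of determinants in \cite[Chapter 6]{Isaacs}.

Section \ref{sec-notation} fixes notation and states the results we quote. The interchange of limit and sum is proved, unconditionally, in \S\ref{sec-limit}. Theorem \ref{main} follows in \S\ref{sec-proof}. Section \ref{sec-comments} concerns the wording of the theorem and is not part of the proof.

\section{Notation and standard facts}\label{sec-notation}

\subsection{Cuspidal representations}\label{ssec-cusp}
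We give $A_k\backslash\GL_n(\A_k)$ the quotient measure. Then $\sigma(h^1)=\sigma(h)$ for $\sigma\in\cA(k)$, and we drop the superscript. Smooth compactly supported functions act on the cuspidal spectrum by operators of trace class (see \cite[Chapter 9]{GetzHahn}), so
\begin{equation}\label{trace-class}
\sum_{\sigma\in\cA(k)}|\tr\sigma(h)|<\infty\quad\text{for all }h\in C_c^\infty(\GL_n(\A_k)).
\end{equation}
The central character of $\sigma$ is denoted by $\omega_\sigma$. Twisting by $\chi$ multiplies it by $\chi^n$, and base change composes it with the norm. In particular, $\sigma$ is trivial on $A_k$ if and only if $\sigma_E$ is trivial on $A_E$.

\subsection{Cyclic base change}\label{ssec-cyclic}
Let $K/k$ be cyclic of prime degree and let $\eta$ generate $\Gal(K/k)^\wedge$. Every $\sigma\in\cA(k)$ has a base change $\sigma_K$, which is cuspidal unless $\sigma\cong\sigma\otimes\eta$. Two elements of $\cA(k)$ with the same base change differ by a twist by a power of $\eta$. See \cite[Chapter 3, Theorems 3.1, 4.2 and 5.1]{AC}. For the compatibility with local parameters see \cite[Chapter 1, \S 7]{AC} and \cite[Lemma VII.2.6]{HT}.

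\subsection{Local parameters}\label{ssec-local}
Let $v$ be a finite place of $k$. The irreducible representations of $\GL_n(k_v)$ with a nonzero vector fixed by a given compact open subgroup have finitely many supercuspidal supports up to unramified twists \cite{Bernstein}. Their parameters therefore have finitely many possible restrictions to inertia.

At infinity, let $\mathfrak{Z}$ be the center of the complexified enveloping algebra of $\GL_n(k\otimes_\QQ\RR)$. Take variables $x_{\iota,j}$, where $\iota:k\to\CC$ and $1\leq j\leq n$. The Harish-Chandra isomorphism identifies $\mathfrak{Z}$ with the polynomials that are symmetric in $x_{\iota,1},\dots,x_{\iota,n}$ for each $\iota$. An element $z\in\mathfrak{Z}$ acts on $\sigma\in\cA(k)$ by its value $\sigma(z)$ at a point $(a_{\iota,j})$, the infinitesimal character of $\sigma$. Put
$$
\|\sigma\|:=\max\big(1,\max_{\iota,j}|a_{\iota,j}|\big).
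$$
A semisimple representation of $W_\RR$ or $W_\CC$ restricts on $\CC^\times$ to a sum of characters $y\mapsto y^a\bar y^b$. We call the numbers $a,b$ its \textbf{exponents}. The exponents of the archimedean parameters of $\sigma$ are the $a_{\iota,j}$ (see \cite[Chapter VIII]{Knapp} and \cite{KnappLLC}).

\subsection{Rankin--Selberg $L$-functions}\label{ssec-RS}
Let $\Pi\in\cA(E)$ and let $L(s)$ be the finite part of $L(s,\Pi\times\Pi^{\tau\vee})$. Put $d:=n^2[E:\QQ]$ and $\Gamma_\RR(s):=\pi^{-s/2}\Gamma(s/2)$. We use the following facts \cite{JS,JPSS,MW,GS}, which are summarized in \cite[\S 3]{HarcosThorner}. For $\mathrm{Re}(s)>1$,
\begin{equation}\label{euler}
L(s)=\prod_{w\nmid\infty}\prod_{j=1}^{n^2}(1-\alpha_{w,j}q_w^{-s})^{-1},\qquad|\alpha_{w,j}|\leq q_w.
\end{equation}
The completed function has the form
$$
\Lambda(s)=Q^{s/2}L(s)\prod_{j=1}^d\Gamma_\RR(s+\mu_j).
$$
The function $s(s-1)\Lambda(s)$ is entire of finite order, and $\Lambda(s)$ is itself entire unless $\Pi\cong\Pi^\tau$. Thus $r(\Pi)=0$ unless $\Pi\cong\Pi^\tau$. The functional equation gives
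\begin{equation}\label{FE}
|\Lambda(s)|=|\Lambda(1-\bar s)|.
\end{equation}

The local factors are those of the tensor product $\rho_w$ of the parameters of $\Pi_w$ and $\Pi_w^{\tau\vee}$ \cite{HT}. By the formulas of \cite[\S\S 3--4]{Tate} this has two consequences.
\begin{itemize}
\item One has $Q=|\mathrm{disc}(E)|^{n^2}\prod_{w\nmid\infty}q_w^{c_w}$, where $c_w$ is the conductor exponent of $\rho_w$. It vanishes if $\rho_w$ is unramified. In general it is the sum of a term depending only on the restriction of $\rho_w$ to inertia and a monodromy term between $0$ and $n^2$.
\item Each $\mu_j$ equals $a$ or $a+1$ for an exponent $a$ of some $\rho_w$ with $w|\infty$.
\end{itemize}

\section{Limits over the cuspidal spectrum}\label{sec-limit}

No conjecture is assumed in this section. Let $k\in\{F,F'\}$.

\begin{prop}\label{prop-limit}
Let $h\in C_c^\infty(\GL_n(\A_k))$ be unramified outside $S$. There is a summable function $B:\cA(k)\to\RR_{\geq0}$ with the following property. If $\sigma\in\cA(k)$ has a cuspidal base change $\sigma_E$, then $|r(\sigma_E)\tr\sigma(h)|\leq B(\sigma)$, and for all $X\geq1$
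$$
\Big|X^{-1}\tr\sigma\big(h*b_{E/k}(\Sigma(X))\big)-r(\sigma_E)\tr\sigma(h)\Big|\leq B(\sigma)X^{-1/2}.
$$
\end{prop}

We deduce this from two lemmas.

\subsection{Differentiating the test function}

\begin{lem}\label{lem-moments}
For every $h\in C_c^\infty(\GL_n(\A_k))$ and every integer $m\geq1$,
$$
\sum_{\sigma\in\cA(k)}\|\sigma\|^m|\tr\sigma(h)|<\infty.
$$
\end{lem}

\begin{proof}
Define $z_{\iota,i}\in\mathfrak{Z}$ by $\prod_{j}(T-x_{\iota,j}^m)=T^n+\sum_{i=1}^nz_{\iota,i}T^{n-i}$. A root of a monic polynomial has modulus at most $1$ plus the sum of the moduli of the lower coefficients. Hence $\|\sigma\|^m\leq1+\sum_{\iota,i}|\sigma(z_{\iota,i})|$. For $z\in\mathfrak{Z}$ the derivative $z*h$ lies in $C_c^\infty(\GL_n(\A_k))$, and $\sigma(z*h)=\sigma(z)\sigma(h)$. Therefore
$$
\|\sigma\|^m|\tr\sigma(h)|\leq|\tr\sigma(h)|+\sum_{\iota,i}|\tr\sigma(z_{\iota,i}*h)|.
$$
The right side is summable over $\sigma$ by \eqref{trace-class}.
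\end{proof}

\subsection{A single representation}

\begin{lem}\label{lem-single}
Let $\Pi\in\cA(E)$ be unramified outside $S_0$. In the notation of \S\ref{ssec-RS}, put $C:=Q^2(1+\max_j|\mu_j|)^{2d}$. Then $r(\Pi)\ll C$ and
$$
X^{-1}\sum_\mm\phi(X/\N\mm)\lambda_\Pi(\mm)=r(\Pi)+O(CX^{-1/2}).
$$
The implied constants depend only on $E$, $n$, $S$ and $\phi$.
\end{lem}

\begin{proof}
On the line $\mathrm{Re}(s)=5/2$ we have $|L(s)|\leq\zeta_E(3/2)^{n^2}$ by \eqref{euler}. On the line $\mathrm{Re}(s)=-3/2$ we have $1-\bar s=s+4$. There \eqref{FE} and the relation $\Gamma_\RR(s+2)=\frac{s}{2\pi}\Gamma_\RR(s)$ give
$$
|L(s)|=Q^2|L(s+4)|\prod_{j=1}^d\frac{|s+\mu_j|\,|s+\mu_j+2|}{4\pi^2}\ll C|s+3|^{2d}.
$$
Passing from $L(s)$ to $L^{S_0}(s)$ introduces a bounded number of entire factors $1-\alpha_{w,j}q_w^{-s}$ with $w\in S_0$. Each has modulus at most $1+q_w^{5/2}$ on the strip $-3/2\leq\mathrm{Re}(s)\leq5/2$. So the function
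$$
s(s-1)(s+3)^{-2d-2}L^{S_0}(s)
$$
is holomorphic of finite order on this strip and is $O(C)$ on its edges. By the Phragm\'en--Lindel\"of principle it is $O(C)$ on the whole strip. Taking $s=1$ gives $r(\Pi)\ll C$.

By Mellin inversion,
$$
X^{-1}\sum_\mm\phi(X/\N\mm)\lambda_\Pi(\mm)=\frac1{2\pi i}\int_{\mathrm{Re}(s)=5/2}\widetilde\phi(-s)X^{s-1}L^{S_0}(s)\,ds.
$$
Since $\widetilde\phi$ is entire and decays rapidly in vertical strips, we may move the contour to $\mathrm{Re}(s)=1/2$. The residue at $s=1$ is $r(\Pi)$, and the new integral is $O(CX^{-1/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-limit}}
We may assume that $\sigma(h)\neq0$, since otherwise both traces vanish. Then $\sigma$ is unramified outside $S$ and has a nonzero vector fixed by a compact open subgroup of $\GL_n(\A_k^\infty)$ depending only on $h$. Put $\Pi:=\sigma_E$. By the definition of $b_{E/k}$,
$$
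\tr\sigma\big(h*b_{E/k}(\Sigma(X))\big)=\tr\sigma(h)\sum_\mm\phi(X/\N\mm)\lambda_\Pi(\mm).
$$

We bound the constant $C$ of Lemma \ref{lem-single} using \S\S\ref{ssec-local}--\ref{ssec-RS}. The parameters of $\Pi$ and $\Pi^\tau$ are restrictions of those of $\sigma$. Thus $\rho_w$ is unramified for $w\notin S_0$, and for finite $w\in S_0$ its restriction to inertia lies in a finite set depending only on $h$. Hence $Q\ll_h1$. For $w|\infty$ each exponent of $\rho_w$ is a difference of two of the $a_{\iota,j}$, so $|\mu_j|\leq2\|\sigma\|+1$.

It follows that $C\ll_h\|\sigma\|^{2d}$. By Lemma \ref{lem-single} we may take $B(\sigma)$ to be a constant multiple of $\|\sigma\|^{2d}|\tr\sigma(h)|$. This is summable by Lemma \ref{lem-moments}. \qed

\section{Proof of the main theorem}\label{sec-proof}

In this section we assume the hypotheses of Theorem \ref{main}.

\subsection{The fibers of base change}

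\begin{lem}\label{lem-fibers}
Let $\pi'\in\cA(F')$. Then $\pi'$ is $E$-primitive, and $\pi'_E$ exists and is cuspidal and $H$-invariant. Any $\pi''\in\cA(F')$ with $\pi''_E\cong\pi'_E$ is a twist of $\pi'$ by an element of $H^\wedge$.
\end{lem}

\begin{proof}
No field $E\geq K>F'$ has degree over $F'$ dividing $n$, so $\pi'$ is $E$-primitive. Write $E/F'$ as a tower of cyclic extensions of prime degree. These degrees do not divide $n$, so twisting by a nontrivial character attached to a step changes the central character. By \S\ref{ssec-cyclic}, base change along each step preserves cuspidality and is injective on cuspidal representations with a given central character. The same is then true of base change along $E/F'$. The representation $\pi'_E$ is $H$-invariant because its parameters are restricted from $F'$.

Finally, $\omega_{\pi''}/\omega_{\pi'}$ is trivial on norms from $E$, so it lies in $H^\wedge$. As $|H^\wedge|$ is prime to $n$, it equals $\chi^n$ for some $\chi\in H^\wedge$. Then $\pi''$ and $\pi'\otimes\chi$ have the same central character and the same base change, and so are isomorphic.
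\end{proof}

\begin{lem}\label{lem-bij}
The map $(\pi,\chi)\mapsto\pi_{F'}\otimes\chi$ is a bijection
$$
\cP(F)\times H^\wedge\longrightarrow\{\pi'\in\cA(F'):\pi'_E\cong(\pi'_E)^\tau\}.
$$
\end{lem}

\begin{proof}
The map is well defined by Conjecture \ref{conj}(1), since $(\pi_{F'}\otimes\chi)_E=\pi_E$ is $G$-invariant.

If $\pi'$ lies in the target, then $\pi'_E$ is cuspidal and invariant under $\langle\tau,H\rangle=G$. By Conjecture \ref{conj}(2) it equals $\pi_E=(\pi_{F'})_E$ for some $\pi\in\cP(F)$. Lemma \ref{lem-fibers} now shows that $\pi'$ is in the image.

Suppose that $(\pi_1,\chi_1)$ and $(\pi_2,\chi_2)$ have the same image. Then $\pi_{1E}\cong\pi_{2E}$, so $\omega_{\pi_1}/\omega_{\pi_2}$ is trivial on norms from $E$. By class field theory it is a character of the perfect group $G$, and hence is trivial. Comparing central characters over $F'$ gives $\chi_1^n=\chi_2^n$, so $\chi_1=\chi_2$. Thus $\pi_{1F'}\cong\pi_{2F'}$, and $\pi_1\cong\pi_2$ by Conjecture \ref{conj}(1).
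\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{lem-fibers} and Conjecture \ref{conj}(1), every element of $\cP(F')=\cA(F')$ and every element of $\cP(F)$ has a cuspidal base change to $E$. Proposition \ref{prop-limit} therefore applies to all terms of \eqref{lim1} and \eqref{lim2}, and bounds them by the corresponding summable functions $2B$. It shows that, up to $O(X^{-1/2})$, the expressions inside the two limits are
$$
|H^{\ab}|^{-1}\sum_{\pi'\in\cA(F')}r(\pi'_E)\tr\pi'(h)
\quad\text{and}\quad
\sum_{\pi\in\cP(F)}r(\pi_E)\tr\pi(\Phi).
$$
In the first sum $r(\pi'_E)=0$ unless $\pi'_E\cong(\pi'_E)^\tau$. Reindexing by Lemma \ref{lem-bij} gives \eqref{values}. If $h$ and $\Phi$ are transfers of each other, the two series in \eqref{values} agree term by term, by \eqref{transfer} and the equality $|H^\wedge|=|H^{\ab}|$. \qed

\section{Comments on the statement}\label{sec-comments}

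We now justify the three points in Remark (2) after Theorem \ref{main}.

\subsection{Transfers}
Definition 3.1 of \cite{Getz} asks for a function $f$ with
\begin{equation}\label{weak}
\tr\pi_E(f)=\tr\pi_{F'}(h)=\tr\pi(\Phi)
\end{equation}
for all irreducible generic unitary $\pi$. This does not determine the traces of $h$ on the twists $\pi_{F'}\otimes\chi$, and the following example shows that it does not force the limits to agree.

Take $n=1$ and $G=\SL_2(\mathbb{F}_5)$. Let $H$ be generated by $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and let $\tau$ be the transpose of $g$. All hypotheses of \cite[Theorem 1.1]{Getz} and of Theorem \ref{main} hold. Indeed, for $n=1$ the conjectures follow from class field theory, because $G$ is perfect and both $G$ and $H$ have trivial Schur multiplier.

The element $g$ is conjugate to $g^{-1}$ in $G$. Choose an unramified finite place $v$ of $F$ with this Frobenius class, and put it in $S$. Then $F'$ has two places of degree one over $v$ with Artin symbols $g$ and $g^{-1}$. Let $a\in\A_{F'}^\times$ have components $\varpi_v$ and $\varpi_v^{-1}$ at these places and $1$ elsewhere, where $\varpi_v$ is a uniformizer of $F_v$. Then $\N_{F'/F}(a)=1$, while the Artin symbol of $a$ is $g^2\neq1$.

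Let $f=f_1*f_1^*$, where $f_1\in C_c^\infty(\A_E^\times)$ is factorizable, nonnegative, nonzero and equal to the unit of the Hecke algebra outside $S_0$. Let $h_0$ and $\Phi$ be the pushforwards of $f$ under the norm maps to $F'$ and $F$, and put $h(x):=h_0(a^{-1}x)$. For every unitary character $\pi$ of $\A_F^\times$ and every $\chi\in H^\wedge$,
$$
\pi(\Phi)=\pi_E(f)=|\pi_E(f_1)|^2,\qquad(\pi_{F'}\otimes\chi)(h)=\chi(a)\pi_E(f).
$$
So \eqref{weak} holds. The first series in \eqref{values} vanishes because $\sum_\chi\chi(a)=0$. The second has nonnegative terms, and the term $\pi=1$ is positive.

\subsection{Imprimitive representations}
Take $n=7$ and let $G$ be the sixfold cover of the alternating group $A_7$. Let $H$ have order $5$ and $\tau$ order $7$. They generate $G$, since no proper subgroup of $A_7$ has order divisible by $35$. An irreducible representation of $G$ of degree $7$ would have trivial determinant, and so would be trivial on the center. But $A_7$ has no irreducible representation of that degree. Thus the group-theoretic hypotheses of \cite[Theorem 1.1]{Getz} hold. Its hypothesis on solvable base change also holds, by \cite{AC}.

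After enlarging the base field we may take $F$ totally complex and $E/F$ everywhere unramified. Let $S$ be the set of infinite places, and let $E\geq K\geq F$ have degree $7$ over $F$. Dirichlet's unit theorem provides a Hecke character $\psi$ of $K$, trivial on $A_K$ and on the maximal compact subgroup of $\A_K^\times$, whose components at the seven places over some infinite place of $F$ are distinct. The induced representation of the Weil group of $F$ is irreducible, so functoriality predicts a corresponding $\pi_0\in\cA(F)$, spherical at all places.

Suppose that $\pi_0$ exists. Then $\pi_{0E}$ is the isobaric sum of the seven distinct conjugates $\psi_i$ of $\psi\circ\N_{E/K}$. The function
$$
L^{S_0}(s,\pi_{0E}\times\pi_{0E}^{\tau\vee})=\prod_{i,j}L^{S_0}(s,\psi_i\psi_j^{-1})
$$
has a pole of order $7$ at $s=1$. Shifting the contour gives
$$
X^{-1}\tr\pi_0^S\big(b_{E/F}(\Sigma(X))\big)\sim c(\log X)^6,\qquad c>0.
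$$

Choose a spherical $e_1\in C_c^\infty(\GL_7(\CC))$ that annihilates no archimedean component of $\pi_0$, and put $e=e_1*e_1^*$. Let $f$, $h$ and $\Phi$ be the unit of the spherical Hecke algebra at each finite place. At each infinite place let them be the convolution powers $e$, $e^{*5}$ and $e^{*|G|}$, respectively. These functions satisfy both \eqref{transfer} and \eqref{weak}.

For every $\pi\in\cA(F)$ we have $\tr\pi(\Phi)\geq0$, with strict inequality for $\pi_0$. Forming $\pi_E$ place by place, we also have $\lambda_{\pi_E}(\mm)\geq0$, because the logarithm of the Euler factor at $w$ is $\sum_{j\geq1}j^{-1}|\tr t(\pi_{Ew})^j|^2q_w^{-js}$. Hence the sum in \eqref{lim2}, extended over all of $\cA(F)$, tends to infinity. A proof of the unrestricted statement would therefore refute either \cite[Conjecture 5.10]{Getz} or automorphic induction for Hecke characters.

\subsection{Primitivity of the descent}
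Conjecture 5.10 of \cite{Getz} is modeled on results about $L$-parameters in which the descent is primitive \cite[Propositions 5.8 and 5.9]{Getz}. This reading is also forced by the identity. Assume only part (1) of Conjecture \ref{conj}, and let $h$ and $\Phi$ be transfers of each other. The map in Lemma \ref{lem-bij} is still injective, and the proof of Theorem \ref{main} shows that \eqref{lim1} minus \eqref{lim2} equals
$$
|H^{\ab}|^{-1}\sum_{\pi'}r(\pi'_E)\tr\pi'(h).
$$
Here the sum is over those $\pi'\in\cA(F')$ for which $\pi'_E$ is $G$-invariant but has no descent in $\cP(F)$. Each $r(\pi'_E)$ is positive. So the identity fails if $h$ is of positive type and has nonzero trace on one such $\pi'$.

\end{document}
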